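\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\rm(\roman*)}

\title{Complex zeros of Mittag-Leffler functions\\ and related Bessel-type functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
We prove a Hurwitz-type theorem for the Mittag-Leffler function $E_{\alpha,\beta}$ for all $\alpha>2$ and $\beta>0$. There are increasing analytic curves $\beta_1(\alpha)<\beta_2(\alpha)<\cdots$ such that $E_{\alpha,\beta}$ has only real zeros when $\beta\le\beta_1(\alpha)$, and exactly $2k$ complex zeros when $\beta_k(\alpha)<\beta\le\beta_{k+1}(\alpha)$. The number of complex zeros is also given by an explicit formula in the real zero nearest to the origin. In particular, we solve the problem of Ostrovskii and Peresyolkova of describing the positive parameters for which all zeros are real. One of our lemmas also yields a Hurwitz-type theorem for Lommel and Struve functions.

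\section{Introduction}

The Mittag-Leffler function with parameters $\alpha,\beta>0$ is the entire function
\begin{equation*}
E_{\alpha,\beta}(z)=\sum_{k=0}^\infty\frac{z^k}{\Gamma(\alpha k+\beta)}
\end{equation*}
of order $1/\alpha$. Like the Bessel function $J_\nu$, it extends the circular functions. It reduces to a Lommel function when $\alpha=2$, and to a hypergeometric function ${}_1F_\alpha$ whenever $\alpha$ is an integer.

We are concerned with the way in which the number of its complex zeros depends on the parameters. Zeros are counted with multiplicity and, following \cite{CLP}, a zero is called complex only if it is not real. The model for all results of this kind is the following.

\begin{known}[Hurwitz \cite{Hurwitz}]\label{thm:A}
The function $x^{-\nu}J_\nu(x)$ has only real zeros if $\nu>-1$, and exactly $2m$ complex zeros if $-m-1<\nu<-m$, $m\in\mathbb N$.
\end{known}

Baricz and \v Stampach \cite{BS} extended this theorem to Coulomb wave functions. Baricz, Kokologiannaki and Pog\'any \cite{BKP} asked for its analogues for Bessel derivatives and Struve functions. For $J_\nu'$, the count also jumps at certain nonelementary values of the parameter, namely those at which there is a double real zero.

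\begin{known}[Chung, Lee and Park \cite{CLP}]\label{thm:B}
Let $k\in\mathbb N$, and let $\nu_k$ be the zero of $\nu\mapsto J_\nu'(\nu)$ in $(-k-1,-k)$. Then $J_\nu'$ has $2k-2$ complex zeros for $\nu_k\le\nu<-k$, and $2k+2$ complex zeros for $-k-1<\nu<\nu_k$.
\end{known}

The proof in \cite{CLP} evaluates the Hankel determinants of Rayleigh-type sums through a three-term recurrence, and it locates the double zeros through the Bessel equation. Neither tool is available for $E_{\alpha,\beta}$. The main facts known for this function are collected below; see \cite{GKMR,PS} for fuller accounts.

\begin{known}\label{thm:C}\
\begin{enumerate}
\item {\rm(see \cite[Chapter 2]{PS})} If $\alpha<2$, then $E_{\alpha,\beta}$ has infinitely many complex zeros, except for $E_{1,1}(z)=e^z$. If $\alpha>2$, it has finitely many.
\item {\rm(P\'olya \cite{Polya1})} $E_{2,\beta}$ has only real zeros if $\beta\le3$, and no real zeros if $\beta>3$.
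\item {\rm(Wiman \cite{Wiman}, P\'olya \cite{Polya2}, Ostrovskii and Peresyolkova \cite{OP})} $E_{\alpha,1}$ has only real zeros for $\alpha\ge2$.
\item {\rm(Popov \cite{Popov}, \cite[Chapter 3]{PS})} $E_{\alpha,\beta}$ has only real zeros for $\alpha>2$ and $\beta\le2\alpha-1$.
\end{enumerate}
\end{known}

Ostrovskii and Peresyolkova \cite{OP} posed the problem of describing all positive $(\alpha,\beta)$ for which the zeros are real. Further necessary conditions and sufficient conditions are given in \cite[Chapter 3]{PS}. To our knowledge, it has not been shown even that the admissible $\beta$ form an interval, and no count of the complex zeros has been given. Sokal \cite{Sokal} raised the corresponding question for hypergeometric functions. For the one-parameter series $\sum z^k/(k!)^\gamma$, the reality of the zeros has recently been settled by Kabluchko and Marynych \cite{KM}.

Our main result, Theorem \ref{thm:main}, counts the complex zeros of $E_{\alpha,\beta}$ for all $\alpha>2$ and $\beta>0$. The key fact is that only the real zero nearest to the origin can be multiple. Since the function is positive up to that zero, fractional integration tells us how it splits when the parameters vary. A similar sequence of thresholds was found by Kostov and Shapiro \cite{KS} for the partial theta function, which is a limiting case of $E_{\alpha,\beta}$ as $\alpha\to\infty$ with $\beta/\alpha^2$ fixed.

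In section 2 we separate the leading oscillation of $E_{\alpha,\beta}$, and in section 3 we prove the key fact. The main theorem is stated in section 4 and proved in section 5. Section 6 deals with Lommel and Struve functions.

\section{The leading oscillation of $E_{\alpha,\beta}$}

In sections 2--5 we assume $\alpha>2$ and $\beta>0$, and we write
\begin{equation*}
\vartheta=\pi/\alpha,\qquad c=\cos\vartheta,\qquad\omega=\sin\vartheta.
\end{equation*}
For $x>0$ and $b\in\mathbb R$, put
\begin{equation*}
p_b(x)=\frac{x^{b-1}}{\Gamma(b)},\qquad
u_b(x)=x^{b-1}E_{\alpha,b}(-x^\alpha)=\sum_{k=0}^\infty(-1)^kp_{b+\alpha k}(x).
\end{equation*}
The real zeros of $E_{\alpha,\beta}$ are negative, so they correspond to the positive zeros of $u_\beta$. Termwise computation gives
\begin{equation}\label{rel}
u_b'=u_{b-1},\qquad u_b=p_{b-\alpha}-u_{b-\alpha},
\end{equation}
as well as
\begin{equation}\label{frac}
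u_{\beta+\gamma}(x)=\frac1{\Gamma(\gamma)}\int_0^x(x-t)^{\gamma-1}u_\beta(t)\,dt,\qquad\gamma>0.
\end{equation}
Hankel's integral for $1/\Gamma$ gives the classical formulas
\begin{equation}\label{loop}
E_{\alpha,b}(z)=\frac1{2\pi i}\int\frac{s^{\alpha-b}e^{s}}{s^\alpha-z}\,ds,\qquad
u_b(x)=\frac1{2\pi i}\int\frac{s^{\alpha-b}e^{sx}}{1+s^\alpha}\,ds.
\end{equation}
Here the loops begin and end at $-\infty$, and they surround the discs $|s|\le|z|^{1/\alpha}$ and $|s|\le1$, respectively.

The poles $e^{\pm i\vartheta}$ of the second integrand suggest the notation
\begin{equation}\label{v}
\tau=\omega x-(\beta-1)\vartheta,\qquad v=\frac\alpha2e^{-cx}u_\beta(x)=\cos\tau+R.
\end{equation}
We regard $v$ and $R$ as functions of $\tau$, and a dot denotes $d/d\tau=\omega^{-1}d/dx$. We also put
\begin{equation*}
n=\beta-\alpha-1,\qquad m=\lfloor\beta/\alpha\rfloor,\qquad
T_j=\frac\alpha2e^{-cx}p_{\beta-j\alpha}(x)\quad(1\le j\le m).
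\end{equation*}
The functions $\sin\vartheta/\vartheta$, $(1-\cos\vartheta)/\vartheta^2$ and $(1-\cos\vartheta)/\vartheta$ are monotone on $(0,\pi/3]$. Hence, for $\alpha\ge3$,
\begin{equation}\label{trig}
c\ge\frac12,\quad \frac{3\sqrt3}2\le\alpha\omega\le\pi,\quad
\frac92\le\alpha^2(1-c)\le\frac{\pi^2}2,\quad \alpha(1-c)\le\frac32.
\end{equation}

The first two lemmas are versions of the standard residue expansion of $E_{\alpha,\beta}$ (cf. \cite[Chapters 1, 2]{PS}). We prove them because we need uniformity in the parameters.

\begin{lemma}\label{lem:rep}
Write $R=T_1-T_2+\cdots+(-1)^{m-1}T_m+\varepsilon$.
\begin{enumerate}
\item $0\le T_{j+1}\le(n/x)^\alpha T_j$ for $1\le j<m$.
\item For fixed $\alpha$, $\varepsilon\to0$ as $x\to\infty$, uniformly in $\beta$.
\item If $\alpha\ge3$ and $x\ge\alpha^2/2$, then $|\varepsilon|$, $|\dot\varepsilon|$ and $|\ddot\varepsilon+\varepsilon|$ are less than $1/15$.
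\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi=\Gamma'/\Gamma$ is concave and satisfies $\psi<\log$. Thus $\Gamma(b)/\Gamma(b-\alpha)\le(b-\alpha/2)^\alpha$ for $b\ge\alpha$, and the choice $b=\beta-j\alpha$ gives (i).

By \eqref{rel}, $u_\beta=\sum_{j=1}^m(-1)^{j-1}p_{\beta-j\alpha}+(-1)^mu_{\beta'}$, where $\beta'=\beta-m\alpha\in[0,\alpha)$. Let $L$ be the even integer in $(\alpha-1,\alpha+1]$, so that $|L\vartheta-\pi|\le\vartheta<\pi/2$. On the Riemann surface of $\log s$, we deform the loop for $u_{\beta'}$ into the rays $\arg s=\pm L\vartheta$. This crosses the poles $\zeta_j=e^{ij\vartheta}$ with $j$ odd and $|j|<L$. The poles $\zeta_{\pm1}$ produce the term $\cos\tau$, and so
\begin{equation*}
\varepsilon=\sum_{\substack{3\le j<L\\ j\text{ odd}}}\operatorname{Re}\big(\zeta_j^{1-\beta}e^{(\zeta_j-c)x}\big)
+\frac{(-1)^m\alpha}{2\pi}\operatorname{Im}\int_0^{\infty e^{iL\vartheta}}\frac{s^{\alpha-\beta'}e^{(s-c)x}}{1+s^\alpha}\,ds.
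\end{equation*}
Each of the operators $1$, $d/d\tau$ and $d^2/d\tau^2+1$ multiplies $e^{(s-c)x}$ by a factor of modulus at most $W(s)=1+|s-c|^2/\omega^2$.

Put $y_j=(c-\cos j\vartheta)/\omega^2$, so that $W(\zeta_j)=2+2cy_j$. We have $y_1=0$, and $y_{j+2}-y_j=2\sin((j+1)\vartheta)/\omega\ge2$ when $j+2\le\alpha$. Hence $y_{2l+1}\ge2l$ for all terms of the sum. On the ray, with $\rho=|s|$, we have $s^\alpha=\rho^\alpha$ and
\begin{equation*}
\Big|\frac{s^{\alpha-\beta'}}{1+s^\alpha}\Big|\le1,\qquad\operatorname{Re}s\le-c\rho,\qquad W(s)\le\frac{1+2c\rho+\rho^2}{\omega^2}.
\end{equation*}
For $\omega^2x\ge1$, the three quantities in (iii) are therefore at most
\begin{equation*}
\sum_{l=1}^\infty(2+4l)e^{-2l\omega^2x}+\frac{\alpha e^{-cx}}{2\pi c\,\omega^2x}\Big(1+\frac2x+\frac2{c^2x^2}\Big).
\end{equation*}
This proves (ii). In case (iii), \eqref{trig} gives $\omega^2x\ge27/8$ and $cx\ge\alpha^2/4$. The sum is then less than $0.008$, and the last term is at most
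$\frac{3e^{-9/4}}{2\pi}\cdot\frac{16}{27}\cdot\frac{149}{81}<0.055$.
\end{proof}

Let $\xi_k=(k\pi+(\beta-1)\vartheta)/\omega$ be the value of $x$ at which $\tau=k\pi$.

\begin{lemma}\label{lem:count}
Let $(\alpha,\beta)$ range over a compact subset of $(2,\infty)\times(0,\infty)$. There is a $K$ such that, for every integer $k\ge K$, $E_{\alpha,\beta}$ has no zeros on the circle $|z|=\xi_k^\alpha$ and exactly $k$ zeros inside it. All zeros with $|z|>\xi_K^\alpha$ are real and simple.
\end{lemma}

\begin{proof}
Let $x=\xi_k$ and $z=x^\alpha e^{i\alpha\varphi}$ with $0\le\varphi\le\vartheta$. The first integrand in \eqref{loop} has the poles $s_l=xe^{i(\varphi+2l\vartheta)}$. We shrink the loop to an arc of the unit circle and two rays with arguments in $\pm[3\pi/4,\pi]$, chosen at angular distance at least $\min\{\vartheta,\pi/8\}$ from the poles. The resulting integral is $O(1/|z|)$. We have $\operatorname{Re}s_0\ge cx$, while the crossed poles other than $s_0$ and $s_{-1}$ have real part at most $x\cos2\vartheta$. If $s_{-1}$ is not crossed, its residue is exponentially small. Hence, uniformly as $k\to\infty$,
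\begin{equation*}
E_{\alpha,\beta}(z)=\frac1\alpha s_0^{1-\beta}e^{s_0}\big(1+\chi+o(1)\big),\qquad\chi=e^{2i(\beta-1)\vartheta}e^{s_{-1}-s_0}.
\end{equation*}
With $d=\vartheta-\varphi$, the choice of $x$ gives $\chi=\exp\big(-2\omega x\sin d+2i\omega x(1-\cos d)\big)$. Since $0\le1-\cos d\le\sin d$, we get $\operatorname{Re}\chi\ge-e^{-\pi/2}$. For large $k$, the factor $1+\chi+o(1)$ thus stays in the right half-plane.

As $\varphi$ runs from $0$ to $\vartheta$, the argument $x\sin\varphi-(\beta-1)\varphi$ of $s_0^{1-\beta}e^{s_0}$ runs from $0$ to $k\pi$. Since $E_{\alpha,\beta}$ is real at both ends, its argument increases by $k\pi$ along the upper half circle. The argument principle gives the first assertion. Each annulus between consecutive circles then contains exactly one zero, which is real by symmetry.
\end{proof}

In particular, $u_\beta$ has a smallest positive zero, which we denote by $x_\beta$. The next two observations are well known (cf. \cite{OP,Pskhu}).

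\begin{lemma}\label{lem:mono}\
\begin{enumerate}
\item $x_\beta$ is strictly increasing in $\beta$.
\item If all zeros of $E_{\alpha,\beta+1}$ are real and simple, so are those of $E_{\alpha,\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{frac}, $u_{\beta+\gamma}>0$ on $(0,x_\beta]$, which gives (i). For (ii), let $-z_j<0$ be the zeros of $E_{\alpha,\beta+1}$. From $E_{\alpha,\beta}=\beta E_{\alpha,\beta+1}+\alpha zE_{\alpha,\beta+1}'$ and the Hadamard product, we obtain
\begin{equation*}
\frac{E_{\alpha,\beta}(z)}{E_{\alpha,\beta+1}(z)}=\beta+\alpha\sum_j\frac z{z+z_j}.
\end{equation*}
The right side is nonreal for nonreal $z$, and it has positive derivative between its poles. Moreover, $E_{\alpha,\beta}(-z_j)\ne0$.
\end{proof}

\section{Real zeros beyond the first one}

Let $\tau_1$ be the first zero of $v$, which corresponds to $x=x_\beta$. We call the intervals $I_j=(2\pi(j-1),2\pi j]$, $j\in\mathbb Z$, \emph{periods}, and we define the integer $P=P(\beta)$ by $\tau_1\in I_P$. Put
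\begin{equation}\label{bstar}
\beta_*=\alpha\quad\text{if }2<\alpha<3,\qquad\beta_*=\alpha^2/2\quad\text{if }\alpha\ge3.
\end{equation}
The purpose of this section is to prove the following.

\begin{proposition}\label{prop:key}
Let $\beta\ge\beta_*$.
\begin{enumerate}
\item The zero $\tau_1$ is at most double, and all other zeros of $v$ are simple.
\item $v(2\pi j)>0$ for every $j\ge P$.
\item $v$ takes a negative value in $I_j$ for every $j>P$.
\item If $\beta=\beta_*+1$, then $v(\pi)<0$.
\end{enumerate}
\end{proposition}

We treat $v$ as a forced oscillator. The next lemma is an energy argument of Sonin type. Related arguments were applied to Struve and Lommel functions by Steinig \cite{Steinig1,Steinig2}.

\begin{lemma}\label{lem:osc}
Let $\ddot y+y=f$ on $[a,\infty)$, where $f\in C^1$ is positive and strictly decreasing, and let $y(a)=0$. Then the zero $a$ is at most double, all later zeros are simple, and $y(\tau+2\pi)<y(\tau)$ for $\tau\ge a$.
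\end{lemma}

\begin{proof}
At a multiple zero $\tau^*$ we have $\ddot y=f>0$. So $\tau^*$ is double and $y>0$ on both sides of it. Consider
\begin{equation}\label{energy}
\mathcal E=\dot y^2+y^2-2fy,\qquad\dot{\mathcal E}=-2\dot fy.
\end{equation}
If $\tau^*>a$, then $\mathcal E$ increases strictly from the preceding zero, where $\mathcal E\ge0$, to $\tau^*$, where $\mathcal E=0$. This is impossible. Finally, integration by parts gives $y(\tau)-y(\tau+2\pi)=\int_0^{2\pi}f(\tau+t)\sin t\,dt>0$.
\end{proof}

For $\alpha<3$, the forcing term of $v$ turns out to be a multiple of a self-decomposable probability density. We use the following special case of a theorem of Yamazato.

\begin{known}[\cite{Yamazato}]\label{thm:D}
Let $\ell\ge0$ be nonincreasing and integrable on $(0,\infty)$. Then $\exp\big(-\int_0^\infty(1-e^{-sx})\ell(x)x^{-1}dx\big)$ is the Laplace transform of a unimodal probability distribution on $[0,\infty)$.
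\end{known}

\begin{proof}[Proof of Proposition \ref{prop:key} for $2<\alpha<3$]
Collapsing the loop \eqref{loop} for $u_1$ onto the negative axis gives the familiar decomposition
\begin{equation}\label{h}
\begin{gathered}
\alpha u_1(x)=2e^{cx}\cos\omega x+h(x),\\
h(x)=\frac{\alpha\sin\pi\alpha}\pi\int_0^\infty\frac{\rho^{\alpha-1}e^{-\rho x}\,d\rho}{\rho^{2\alpha}+2\rho^\alpha\cos\pi\alpha+1}.
\end{gathered}
\end{equation}
Since $\sin\pi\alpha>0$, the function $h$ is positive, bounded and decreasing. By \eqref{rel} and \eqref{v},
\begin{equation*}
\ddot v+v=f:=\frac\alpha{2\omega^2}e^{-cx}g,\qquad g=u_{\beta-2}-2cu_{\beta-1}+u_\beta.
\end{equation*}
As $\beta>2$, the Laplace transform of $g$ for $s>1$ is
\begin{equation*}
G(s)=s^{\alpha-\beta}\,\frac{s^2-2cs+1}{1+s^\alpha}.
\end{equation*}
By \eqref{h},
\begin{align*}
-\frac{G'(s)}{G(s)}&=\frac{\beta-\alpha}s+\frac{\alpha s^{\alpha-1}}{1+s^\alpha}-\frac{2(s-c)}{s^2-2cs+1}\\
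&=\int_0^\infty e^{-sx}\big(\beta-\alpha+h(x)\big)\,dx.
\end{align*}
This holds for $s>1$, and hence for $s>0$ by analyticity. It follows that $G(s+c)/G(c)$ has the form in Theorem \ref{thm:D}, with $\ell(x)=e^{-cx}(\beta-\alpha+h(x))$. By the uniqueness of Laplace transforms, $f$ is a positive multiple of a unimodal density. Since $f$ is analytic, there is an $x_0\ge0$ such that $f$ increases strictly for $0<x<x_0$ and decreases strictly to $0$ for $x>x_0$.

The energy \eqref{energy} of $v$ tends to $0$ as $x\to0+$, because $\beta>2$. If $x_\beta\le x_0$, it would be negative at $x_\beta$, where it equals $\dot v^2$. Hence $x_\beta>x_0$, and Lemma \ref{lem:osc} applies on $[\tau_1,\infty)$. This proves (i) and (iii). It also gives $R(\tau+2\pi)<R(\tau)$ for $\tau\ge\tau_1$. Since $R\to0$ at infinity by Lemma \ref{lem:rep}, we have $R>0$ on $[\tau_1,\infty)$, and (ii) follows.

Finally, let $\beta=\alpha+1$. Then $u_\beta=1-u_1$, and \eqref{h} gives $v(\pi)<-1+\frac\alpha2e^{-2\pi\cot\vartheta}$. This is negative, since $2\pi\cot\vartheta\ge\pi^2(\alpha-2)/\alpha>\log(\alpha/2)$.
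\end{proof}

For $\alpha>3$ further poles contribute, and for $\alpha>6$ they make the forcing term change sign. We shall show that they are negligible wherever a multiple zero could occur. For the rest of this section, let $\alpha\ge3$ and $\beta\ge\alpha^2/2$, so that $n>0$ and $m\ge1$. Put
\begin{equation*}
w=\frac2\alpha,\qquad X=X(\beta)=\frac n{1-w},\qquad\delta=\frac{c-n/x}\omega,\qquad A=T_1\sqrt{1+\delta^2}.
\end{equation*}

\begin{lemma}\label{lem:est}
For $x\ge\max\{\alpha^2/2,X\}$, the functions $T_1$ and $A$ are decreasing, and
\begin{enumerate}
\item $(1-e^{-2})T_1-1/15<R<T_1+1/15$;
\item $(R^2+\dot R^2)^{1/2}<A+1/10$;
\item $\dot R<0<\ddot R+R$ wherever $A\ge9/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\log\frac\alpha{\alpha-2}\ge\frac2{\alpha-1}$, Lemma \ref{lem:rep} (i) gives
\begin{equation}\label{ratio}
T_{j+1}\le(1-w)^\alpha T_j\le(1-w)e^{-2}T_j.
\end{equation}
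Put $n_j=\beta-1-j\alpha\in[-1,n]$ and $\delta_j=(c-n_j/x)/\omega$, so that $\delta_1=\delta$. Then
\begin{equation*}
\dot T_j=-\delta_jT_j,\qquad\ddot T_j+T_j=\lambda_jT_j,\qquad\lambda_j=1+\delta_j^2-\dot\delta_j,\qquad\dot\delta_j=\frac{n_j}{\omega^2x^2}.
\end{equation*}
From \eqref{trig} we obtain
\begin{gather*}
-\frac1{15}\le\dot\delta_j\le\frac8{27},\qquad
\eta:=\delta_{j+1}-\delta_j=\frac\alpha{\omega x}\le\frac2{\alpha\omega}<0.77,\\
\alpha\omega\delta\ge2-\alpha(1-c)\ge\max\Big\{\frac12,\,2-\frac5\alpha\Big\}\ge\max\Big\{\frac12,\,1-w\Big\}.
\end{gather*}
Thus $\delta\ge1/(2\pi)$ and $\eta/\delta\le2/(1-w)$. In particular, $T_1$ is decreasing. So is $A$, because $\dot A/A=-\delta+\delta\dot\delta/(1+\delta^2)<0$.

By \eqref{ratio},
\begin{equation*}
\delta_{j+1}T_{j+1}\le\Big(1+\frac2{1-w}\Big)(1-w)e^{-2}\delta_jT_j\le3e^{-2}\delta_jT_j.
\end{equation*}
Furthermore, $\frac{19}{27}\le\lambda_j/(1+\delta_j^2)\le\frac{16}{15}$ and $1+\delta_{j+1}^2\le(1+\eta+\eta^2)(1+\delta_j^2)$. Hence
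\begin{equation*}
\lambda_{j+1}T_{j+1}\le\frac{27}{19}\cdot\frac{16}{15}\cdot2.37\,e^{-2}\lambda_jT_j\le\frac12\lambda_jT_j.
\end{equation*}
The alternating sums occurring in $R$, $\dot R$ and $\ddot R+R$ therefore have decreasing terms. Together with Lemma \ref{lem:rep} (iii), this gives (i), and it gives (ii) since $\sqrt2/15<1/10$. It also gives
\begin{equation*}
-\dot R>\frac{1-3e^{-2}}{\sqrt{1+4\pi^2}}A-\frac1{15}>0.093A-\frac1{15},\qquad
\ddot R+R>\frac{19}{54}A-\frac1{15},
\end{equation*}
from which (iii) follows.
\end{proof}

We next show that these estimates apply from the first zero onward. By Stirling's formula,
\begin{equation}\label{stirling}
T_1=\frac\alpha{2\sqrt{2\pi n}}\exp\Big(n+n\log\frac xn-cx-r_n\Big),\qquad0<r_n<\frac1{12n}.
\end{equation}

\begin{lemma}\label{lem:first}
We have $x_\beta>\max\{\alpha^2/2,X\}$.
\end{lemma}

\begin{proof}
If $x^\alpha\le\Gamma(\beta+\alpha)/\Gamma(\beta)$, the terms of the alternating series for $u_\beta(x)$ decrease, and $u_\beta(x)>0$. Using $\psi(t)>\log(t-\frac12)$, the concavity of the logarithm and $\beta\ge\alpha^2/2$, we find
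\begin{equation*}
\Big(\frac{\Gamma(\beta+\alpha)}{\Gamma(\beta)}\Big)^{2/\alpha}\ge\Big(\beta-\frac12\Big)\Big(\beta-\frac12+\alpha\Big)\ge\Big(\beta-1+\frac\alpha2\Big)^2.
\end{equation*}
Hence
\begin{equation}\label{crude}
x_\beta>\beta-1+\alpha/2>\alpha^2/2.
\end{equation}

We claim that $u_\beta(X)>0$. Note that $X=\beta-1-\alpha+2X/\alpha$. If $X\le3\alpha^2/4$, then $X\le\beta-1+\alpha/2$, and \eqref{crude} applies. Suppose that $X>3\alpha^2/4$. Then $n>9/4$, and at $x=X$ formula \eqref{stirling} gives
\begin{equation*}
T_1>\frac{\alpha\,e^{\kappa X-1/27}}{2\sqrt{2\pi(1-w)X}},\qquad
\kappa=1-c-\sum_{j=0}^\infty\frac{w^{j+2}}{(j+1)(j+2)}.
\end{equation*}
Since $\frac3{(j+1)(j+2)}\le\frac1{2j}$ for $j\in\mathbb N$, it follows from \eqref{trig} that
\begin{equation*}
\frac34\alpha^2\kappa\ge\frac{27}8-\frac32-\sum_{j=1}^\infty\frac{w^j}{2j}=\frac{15}8+\frac12\log(1-w)>\frac12.
\end{equation*}
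Thus $X^{-1/2}e^{\kappa X}$ increases for $X\ge3\alpha^2/4$, and $T_1>e^{15/8-1/27}/\sqrt{6\pi}>1.44$. By Lemma \ref{lem:est} (i) we have $R>1$ at $x=X$, which proves the claim.

For $\beta=\alpha^2/2$ we have $X<\alpha^2/2<x_\beta$. Suppose that $x_\beta\le X(\beta)$ for some larger $\beta$, and let $b$ be the infimum of such values. Since $x_\beta$ is increasing and $X$ is continuous, we get $x_b\le X(b)$. Hence $b>\alpha^2/2$, and approaching $b$ from the left gives $x_b\ge X(b)$. So $x_b=X(b)$, contrary to the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $\alpha\ge3$]
By Lemma \ref{lem:first}, Lemma \ref{lem:est} holds on $[\tau_1,\infty)$. In particular, $R>-1/15$ there, which gives (ii). Since $A$ is decreasing, Lemma \ref{lem:est} also shows that, for $\tau^*\ge\tau_1$,
\begin{equation}\label{impl}
R(\tau^*)^2+\dot R(\tau^*)^2\ge1\quad\Longrightarrow\quad\dot R<0<\ddot R+R\ \text{ on }[\tau_1,\tau^*].
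\end{equation}
As $R(\tau_1)=-\cos\tau_1\le1$, it follows that $R<1$ on $(\tau_1,\infty)$. Hence $v<0$ at every odd multiple of $\pi$ beyond $\tau_1$, and (iii) holds.

Let $\tau^*$ be a multiple zero of $v$. Then $R(\tau^*)=-\cos\tau^*$ and $\dot R(\tau^*)=\sin\tau^*$, so \eqref{impl} applies. Since $\ddot v+v=\ddot R+R$, the zero is exactly double. Since $\sin\tau^*<0$, the interval $(\tau^*-\pi,\tau^*)$ contains an odd multiple $\tau_0$ of $\pi$. Suppose that $\tau^*>\tau_1$, and put $a=\max\{\tau_0,\tau_1\}$. Then
\begin{equation*}
v(a)=\int_a^{\tau^*}\sin(t-a)\,(\ddot R+R)(t)\,dt>0.
\end{equation*}
However, $v(a)=0$ if $a=\tau_1$, and $v(a)<0$ otherwise. This contradiction proves (i).

For (iv), let $\beta=\alpha^2/2+1$. Then $n=\alpha^2(1-w)/2$ and $X=\alpha^2/2$. The point $\xi_1$, at which $\tau=\pi$, exceeds $y=\alpha^2(1+w)/2=n+2\alpha$. By \eqref{trig} and the inequality $\log\frac{1+w}{1-w}\le2w+\frac{2w^3}{3(1-w^2)}$,
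\begin{equation*}
n+n\log\frac yn-cy\le y(1-c)-4+\frac{4w}{3(1+w)}\le\frac{\pi^2}4+\frac32-4+\frac8{15}<0.51.
\end{equation*}
Since $T_1$ is decreasing, \eqref{stirling} gives $T_1<\frac12\sqrt{3/\pi}\,e^{0.51}<0.82$ at $\xi_1$. Therefore $R(\pi)<0.82+1/15<1$, that is, $v(\pi)<0$.
\end{proof}

\section{The number of complex zeros of $E_{\alpha,\beta}$}

Let $\mathcal N(\beta)$ denote the number of complex zeros of $E_{\alpha,\beta}$. Recall that $-x_\beta^\alpha$ is the real zero nearest to the origin, and that $\beta_*$ is given by \eqref{bstar}.

\begin{theorem}\label{thm:main}
Let $\alpha>2$. The values $\beta>0$ for which $E_{\alpha,\beta}$ has a multiple real zero form an unbounded sequence
\begin{equation*}
\beta_*+1<\beta_1(\alpha)<\beta_2(\alpha)<\cdots,
\end{equation*}
which has the following properties.
\begin{enumerate}
\item If $0<\beta\le\beta_1(\alpha)$, then $E_{\alpha,\beta}$ has only real zeros.
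\item If $\beta_k(\alpha)<\beta\le\beta_{k+1}(\alpha)$, then $E_{\alpha,\beta}$ has exactly $2k$ complex zeros.
\item If $\beta=\beta_k(\alpha)$, the zero $-x_\beta^\alpha$ is double and all other real zeros are simple.
\item For every $\beta\ge\beta_*$,
\begin{equation}\label{formula}
\mathcal N(\beta)=2\Big\lfloor\frac{x_\beta\sin(\pi/\alpha)}{2\pi}-\frac{\beta-1}{2\alpha}\Big\rfloor.
\end{equation}
\item Let $\sigma\in(0,1)$ be the root of $\sigma(1-\log\sigma)=\cos(\pi/\alpha)$. As $\beta\to\infty$,
\begin{equation*}
\mathcal N(\beta)=\Big(\frac{\sin(\pi/\alpha)}{\pi\sigma}-\frac1\alpha\Big)\beta-\frac{\sin(\pi/\alpha)}{2\pi(\cos(\pi/\alpha)-\sigma)}\log\beta+O(1).
\end{equation*}
\item Each $\beta_k(\alpha)$ is real analytic on $(2,\infty)$, the quotient $\beta_k(\alpha)/\alpha$ is strictly increasing, and $\beta_k(\alpha)\to3$ as $\alpha\to2+$.
\end{enumerate}
\end{theorem}

The proof occupies the next section. Combined with Theorem \ref{thm:C} (i) and (ii), the theorem answers the question of Ostrovskii and Peresyolkova.

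\begin{corollary}
Put $\beta_1(2)=3$. For positive $(\alpha,\beta)\ne(1,1)$, all zeros of $E_{\alpha,\beta}$ are real if and only if $\alpha\ge2$ and $\beta\le\beta_1(\alpha)$.
\end{corollary}

\begin{remark}\
\begin{enumerate}
\item Like the numbers $\nu_k$ in Theorem \ref{thm:B}, the thresholds are defined by transcendental equations, and we have no closed form for them. Formula \eqref{formula} reduces their determination to one bounded interval. For $\beta\ge\beta_*$, we have $\beta>\beta_k(\alpha)$ if and only if
\begin{equation*}
E_{\alpha,\beta}(-x^\alpha)>0\quad\text{for}\quad0\le x\le\frac{\pi(\beta-1+2k\alpha)}{\alpha\sin(\pi/\alpha)}.
\end{equation*}
\item If all zeros $z_j$ are real, then $\sum z_j^{-2}>0$, that is, $\Gamma(\beta)\Gamma(\beta+2\alpha)>2\Gamma(\beta+\alpha)^2$. Since $\psi'(\beta)<1/(\beta-1)$ for $\beta>1$, we obtain
\begin{equation*}
\frac{\alpha^2}2+1<\beta_1(\alpha)<\frac{\alpha^2}{\log2}+1\qquad(\alpha\ge3).
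\end{equation*}
\item The method of \cite{CLP} can now be read in the opposite direction. By Grommer's criterion \cite{Grommer}, the Hankel determinants of the Rayleigh-type sums $\sum_jz_j^{-k-2}$, $k\ge0$, are all positive precisely when $\beta\le\beta_1(\alpha)$. This is therefore the exact range in which these sums are the moments of a positive definite functional.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

We first determine how $u=u_\beta(x)$ depends on the parameters at a double first zero.

\begin{lemma}\label{lem:split}
If $x_\beta$ is a double zero of $u_\beta$, then at $x=x_\beta$ we have
\begin{equation*}
\partial_\beta u>0,\qquad\alpha\,\partial_\alpha u<-\beta\,\partial_\beta u.
\end{equation*}
\end{lemma}

\begin{proof}
Let $x=x_\beta$. Since $u_\beta(x)=0$, dividing \eqref{frac} by $\gamma$ and letting $\gamma\to0+$ gives
\begin{equation*}
\partial_\beta u=\int_0^x\frac{u_\beta(t)}{x-t}\,dt>0.
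\end{equation*}
Put $U_\beta(t)=\alpha\sum_k(-1)^kk\,p_{\beta+\alpha k}(t)=t^\beta\big(t^{1-\beta}u_\beta(t)\big)'$. Then $\alpha\,\partial_\alpha u=\partial_\beta U_\beta$. The family $U_\beta$ also satisfies \eqref{frac}, and $U_\beta(x)=0$. The same computation, followed by an integration by parts, yields
\begin{equation*}
\alpha\,\partial_\alpha u=\int_0^x\frac{U_\beta(t)}{x-t}\,dt=-\int_0^x\frac{u_\beta(t)}{x-t}\Big(\beta+\frac t{x-t}\Big)dt<-\beta\,\partial_\beta u.
\end{equation*}
The boundary term at $t=x$ vanishes because the zero is double.
\end{proof}

Fix $\alpha$, and call $b>0$ \emph{exceptional} if $E_{\alpha,b}$ has a multiple real zero.

\begin{lemma}\label{lem:jump}
On $[\beta_*,\infty)$, the exceptional values have no finite accumulation point. The functions $\mathcal N$ and $P$ are left continuous there, and they are locally constant away from the exceptional values. At an exceptional value $b$,
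\begin{equation*}
\mathcal N(b+)=\mathcal N(b)+2,\qquad P(b+)\le P(b)+1.
\end{equation*}
\end{lemma}

\begin{proof}
Let $b\ge\beta_*$, and let $\beta$ be close to $b$. By Lemma \ref{lem:count}, only finitely many zeros need to be considered, and they vary continuously. Complex zeros of $E_{\alpha,b}$ stay complex, and its simple real zeros stay real and simple. Also, $\tau_1\notin2\pi\mathbb Z$ by Proposition \ref{prop:key} (ii). If $b$ is not exceptional, it follows that $\beta$ is not exceptional and that $\mathcal N$ and $P$ are constant near $b$.

If $b$ is exceptional, Proposition \ref{prop:key} (i) shows that $x_b$ is the only multiple zero of $u_b$, and that $u_b''(x_b)>0$. Since $\partial_\beta u>0$ there, this zero splits into two simple real zeros for $\beta<b$, and into a pair of complex zeros for $\beta>b$. This proves the assertions about $\mathcal N$ and the left continuity of $P$. As $\beta\to b+$, the point $x_\beta$ tends to the next zero of $u_b$. By Proposition \ref{prop:key} (ii) and (iii), that zero lies in the interior of $I_{P(b)}$ or of $I_{P(b)+1}$.
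\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\beta\ge\beta_*$. By Proposition \ref{prop:key} (ii) and (iii), every period $I_j$ with $j\ge P$ contains at least two zeros of $v$. Lemma \ref{lem:count}, applied with a large even $k=2J$, then gives
\begin{equation}\label{upper}
0\le\mathcal N(\beta)\le2J-2(J-P+1)=2(P-1).
\end{equation}

By Proposition \ref{prop:key} (iv) and continuity, $P\le1$ for $\beta$ near $\beta_*+1$. Hence $\mathcal N=0$ and $P=1$ there. By Lemma \ref{lem:jump}, $\mathcal N$ vanishes on $[\beta_*,\beta_*+1]$, and this interval contains no exceptional value. Repeated use of Lemma \ref{lem:mono} (ii) now shows that all zeros are real and simple for $0<\beta\le\beta_*+1$.

The difference $2(P-1)-\mathcal N$ vanishes on $[\beta_*,\beta_*+1]$. It is nonnegative by \eqref{upper}, and it is nonincreasing by Lemma \ref{lem:jump}. It therefore vanishes on $[\beta_*,\infty)$. Since $P-1=\lfloor\tau_1/2\pi\rfloor$, this proves (iv).

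We turn to (v). Note that $\sigma<c$. Let $n\to\infty$, and put
\begin{equation*}
x=\frac n\sigma-\frac{\log n}{2(c-\sigma)}+y.
\end{equation*}
Formula \eqref{stirling}, which is valid for every $\alpha$, gives
\begin{equation*}
T_1\to\frac\alpha{2\sqrt{2\pi}}\,e^{-(c-\sigma)y}
\end{equation*}
uniformly for bounded $y$. By Lemma \ref{lem:rep} (i) and (ii), $(1-\sigma^\alpha)T_1-o(1)\le R\le T_1+o(1)$. Fix a sufficiently large $Y$. For large $n$, we have $|R|<1$ when $Y\le y\le Y+2\pi/\omega$, so $v$ has a zero in this range. We also have $R>1$ when $-Y-4\pi/\omega\le y\le-Y$, so $v$ is positive on a whole period within that range. By Proposition \ref{prop:key} (iii), $v$ has no zero before this period. Hence
\begin{equation*}
x_\beta=\frac n\sigma-\frac{\log n}{2(c-\sigma)}+O(1),
\end{equation*}
and (v) follows from (iv).

The coefficient of $\beta$ in (v) is positive, since $\omega/\sigma>\tan\vartheta>\vartheta$. Thus $\mathcal N$ is unbounded, and there are infinitely many exceptional values. Statements (i)--(iii) now follow from Lemma \ref{lem:jump} and Proposition \ref{prop:key} (i).

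It remains to prove (vi). Let $\beta=\beta_k(\alpha_0)$. At the double zero, the Jacobian of $(u,\partial_xu)$ with respect to $(\beta,x)$ equals $\partial_\beta u\cdot\partial_x^2u>0$. The implicit function theorem gives an analytic curve $(\beta(\alpha),x(\alpha))$ of double zeros for $\alpha$ near $\alpha_0$. By (i)--(iv), the double zero belonging to $\beta_j(\alpha)$ has its phase $\tau$ in the interior of $I_j$. Since $\tau$ is continuous along the curve, we get $\beta(\alpha)=\beta_k(\alpha)$. So $\beta_k$ is analytic, and by Lemma \ref{lem:split},
\begin{equation*}
\beta_k'(\alpha)=-\frac{\partial_\alpha u}{\partial_\beta u}>\frac{\beta_k(\alpha)}\alpha.
\end{equation*}
Thus $\beta_k(\alpha)/\alpha$ is strictly increasing.

Finally, fix $\beta>3$. For $\alpha=2$ we have $u_3(x)=1-\cos x$, so \eqref{frac} shows that $E_{2,\beta}$ is positive on the negative axis. Hence $x_\beta\to\infty$ as $\alpha\to2+$, and (iv) gives $\beta_k(\alpha)<\beta$ for $\alpha$ close to $2$. Since $\beta_k(\alpha)>\beta_*+1>3$, we conclude that $\beta_k(\alpha)\to3$.
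\end{proof}

\section{Complex zeros of Lommel and Struve functions}

The Lommel function
\begin{equation*}
s_{\mu,\nu}(x)=\frac{x^{\mu+1}\,\Phi(x)}{(\mu+1)^2-\nu^2},\qquad
\Phi(x)={}_1F_2\Big(1;\frac{\mu-\nu+3}2,\frac{\mu+\nu+3}2;-\frac{x^2}4\Big),
\end{equation*}
solves $x^2y''+xy'+(x^2-\nu^2)y=x^{\mu+1}$. The Struve function $\mathbf H_\nu$ is a constant multiple of $s_{\nu,\nu}=s_{\nu,-\nu}$. Lemma \ref{lem:osc} allows us to carry Theorem \ref{thm:A} over to these functions. The number of complex zeros of $\mathbf H_\nu$ for $\nu<-1/2$ is the first case of \cite[Open problem 1]{BKP}. For the real zeros, see \cite{Steinig1}.

\begin{theorem}
Let $m\ge0$ be an integer. If $\mu<1/2$, $\nu\ge1/2$, $\nu>|\mu+1|$ and $2m<\nu-\mu-1<2m+2$, then $x^{-\mu-1}s_{\mu,\nu}(x)$ has exactly $2m$ complex zeros. In particular, $x^{-\nu-1}\mathbf H_\nu(x)$ has exactly $2m$ complex zeros when $-m-3/2<\nu<-m-1/2$.
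\end{theorem}

\begin{proof}
Write $J_\nu+iY_\nu=Me^{i\theta}$ for $x>0$, so that $M^2\theta'=2/(\pi x)$. As a function of $\theta$, the quotient $y=s_{\mu,\nu}/M$ satisfies
\begin{equation*}
\frac{d^2y}{d\theta^2}+y=\frac{\pi^2}4x^{\mu-1/2}(xM^2)^{3/2}.
\end{equation*}
For $\nu\ge1/2$, the function $xM^2$ is nonincreasing \cite[\S13.74]{Watson}. The right side is therefore positive and strictly decreasing. Since $\nu>|\mu+1|$, $y$ is negative up to its first zero, whereas it would be positive on both sides of a multiple zero. So the first zero is simple. By Lemma \ref{lem:osc}, all real zeros of $\Phi$ are simple.

Put $a=(\mu-\nu+3)/2$ and $b=(\mu+\nu+3)/2$. Our parameters are the points with $b>1$ in the convex set
\begin{equation*}
\Omega=\{(a,b):\ -m<a<1-m,\ b\ge1,\ b-a\ge1/2,\ a+b<7/2\}.
\end{equation*}
On the edge $b=1$, which is nonempty, $\Phi$ is a multiple of $x^{1-a}J_{a-1}(x)$. There it has simple real zeros and, by Theorem \ref{thm:A}, exactly $2m$ complex zeros.

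Since $a+b<7/2$, the asymptotic expansion of ${}_1F_2$ \cite[\S16.11]{DLMF} reads
\begin{equation*}
\Phi(x)=\frac{\Gamma(a)\Gamma(b)}{\sqrt\pi}\Big(\frac x2\Big)^{3/2-a-b}\Big[\cos\Big(x-\frac\pi2\Big(a+b-\frac32\Big)\Big)+o\big(e^{|\operatorname{Im}x|}\big)\Big]
\end{equation*}
as $x\to\infty$ in $\operatorname{Re}x\ge0$, locally uniformly on $\Omega$. By Rouch\'e's theorem and symmetry, all large zeros are real, again locally uniformly. As the real zeros are simple throughout $\Omega$, the number of complex zeros is locally constant. It therefore equals $2m$ on all of $\Omega$.
\end{proof}

\end{document}
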